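\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{nada}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Fil}{\mathbf{Fil}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\lra}{\longrightarrow}
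\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}

\title{$E_1$-formality of mixed Weil cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici and Guill\'en \cite{CG} proved that nilpotent complex algebraic varieties and their morphisms are $E_1$-formal over $\QQ$. We study this property for an arbitrary mixed Weil cohomology over an arbitrary field. We show that it holds for all varieties, functorially, if and only if the weight spectral sequences of affine varieties degenerate at $E_2$. In positive characteristic we deduce that it holds for every theory in which smooth affine varieties have no cohomology above their dimension. As an application, such a theory is determined, with all its multiplicative structure, by the classical Weil cohomology that it induces on smooth projective varieties.
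\end{abstract}

\maketitle

\section{Introduction}

Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} proved that compact K\"ahler manifolds are formal. For a smooth complex variety, Morgan \cite{Mo} found that the role of the cohomology ring is played by the first term of the weight spectral sequence. Building on Navarro's functorial mixed Hodge diagrams \cite{Na}, Cirici and Guill\'en \cite{CG} established this \textit{$E_1$-formality} over $\QQ$ for all nilpotent complex varieties and their morphisms. Cirici and Horel \cite{CH1} then removed the nilpotency hypothesis and obtained an equivalence of symmetric monoidal functors.

Related results are known with coefficients in local systems \cite{Pr}, for $\ell$-adic cochains (\cite[\S5.3]{WeilII}, \cite{CH2}), for crystalline and rigid cochains \cite{KH,Ol,La}, and for rigid-analytic spaces \cite{PZ}. Their proofs use a structure specific to the theory at hand, namely a Hodge or twistor structure or the action of a Frobenius. The same structure is responsible for a much more elementary fact, the degeneration of the weight spectral sequence at $E_2$. For a single filtered commutative differential graded algebra (dga for short), degeneration is far weaker than $E_1$-formality. Any non-formal dga with the trivial filtration shows this.

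We prove that the difference disappears when all varieties are considered together. Let $k$ be a field and let $A$ be a mixed Weil cohomology over $k$ in the sense of Cisinski and D\'eglise \cite{CD1}. This is a presheaf of dga's over a field $K$ of characteristic $0$, subject only to excision, homotopy invariance, the K\"unneth formula and the expected values on a point and on $\mathbb{G}_m$. For every variety $X$ the dga $A(X)$ has a multiplicative weight filtration. Our main result (Theorem \ref{main}) contains the following two statements.
\begin{itemize}
\item[(I)] \textit{The functor $X\mapsto A(X)$ is $E_1$-formal on the category of all $k$-varieties if and only if the weight spectral sequence of every affine variety degenerates at $E_2$.}
\item[(II)] \textit{If $k$ has positive characteristic and $H^i(A(U))=0$ for all smooth affine $U$ and all $i>\dim U$, then this functor is $E_1$-formal.}
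\end{itemize}
For $k=\CC$ and Sullivan's forms, (I) recovers the $E_1$-formality theorems of \cite{CG} and \cite{CH1}, with Deligne's degeneration theorem as the only input from Hodge theory. In (II) the field $k$ need not be finite or finitely generated, and no Frobenius structure or comparison with a known theory is assumed. In characteristic $0$ we do not prove the analogue of (II) for abstract theories. We reduce it to degeneration for varieties defined over $\QQ$.

Statement (I) rests on a splitting theorem for filtered tensor functors on rigid stable $\infty$-categories (Theorem \ref{split}). It is a derived analogue of the splitting of filtrations on fibre functors in \cite[IV.2]{Saa}, and it requires no t-structure. We use the algebra of tensor isomorphisms of derived Tannakian theory \cite{Iw,Ay}. The idea of detecting obstructions after forgetting part of the structure appears in \cite{Sal,CPRW}, where commutative algebras are compared with associative ones. Here duality allows us to forget the products altogether. Statement (II) is proved by specialization to a finite field, where the theorem of Katz and Messing \cite{KM} applies. The specialization uses pairs of hyperplane sections, as in the basic lemma of Beilinson and Nori \cite{Be,No}, and a norm argument modelled on Voevodsky's nilpotence theorem \cite{Vo}.

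Section 2 contains the splitting theorem. In Section 3 we construct the weight filtration of a mixed Weil cohomology and prove (I). Section 4 treats specialization and ends with the main theorem. In Section 5 we apply it to the comparison of pure and mixed Weil cohomologies.

\section{Homotopy Theory of Filtered Tensor Functors}

We work with $\infty$-categories \cite{HTT,HA}, over a field $K$ of characteristic $0$. A \textit{tensor category} is a stable symmetric monoidal $\infty$-category whose product is exact in each variable. It is \textit{rigid} if all its objects are dualizable. A \textit{tensor functor} is an exact symmetric monoidal functor. The symbols $\Hom$, $\Der$ and $\otimes$ are derived, and $\dim$ denotes total dimension.

\subsection*{Filtered complexes}
Let $\Gr$ be the derived category of complexes of $K$-vector spaces with an additional $\ZZ$-grading, called the weight. Let $\tau$ have degree $0$ and weight $1$. The filtered derived category is $\Fil=\Mod_{K[\tau]}(\Gr)$. An object $V$ of $\Fil$ is a sequence of complexes
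$$\cdots\lra W_{q-1}V\stackrel{\tau}{\lra}W_qV\lra\cdots.$$
It has an associated graded complex $\gr V=V\otimes_{K[\tau]}K$ and an underlying complex $|V|=\colim W_qV$. A graded complex $V$ defines a split filtered complex $V[\tau]=V\otimes K[\tau]$. These three operations are tensor functors. Since $K$ has characteristic $0$, commutative algebras in $\Fil$ are modelled by filtered dga's, which we allow to be unbounded.

A dualizable object $V$ of $\Fil$ is a finite sum of shifts, in degree and in weight, of the modules $K[\tau]$ and $K[\tau]/\tau^n$. Therefore
\begin{equation}\label{ineq}
\dim H^*|V|\leq\dim H^*(\gr V),
\end{equation}
with equality if and only if $\tau$ acts injectively on $H^*(V)$.

\begin{defi}
A dualizable filtered complex is \textit{degenerate} if equality holds in \eqref{ineq}.
\end{defi}

In this case $H^*(\gr V)=\gr H^*|V|$. Direct summands of degenerate complexes are degenerate.

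For the rest of this section we fix a small rigid $K$-linear tensor category $\Cc$ and a $K$-linear tensor functor $F:\Cc\to\Fil$. We put $F_0=\gr F$ and $F'=F_0[\tau]$.

\begin{lem}\label{linear}
If $F(M)$ is degenerate for all $M\in\Cc$, then $F$ and $F'$ are equivalent as $K$-linear functors, the monoidal structures being forgotten.
\end{lem}
\begin{proof}
Let $\varphi:G_1\to G_2$ be a morphism of exact $K$-linear functors from $\Cc$ to perfect complexes, and assume that $\varphi$ vanishes in cohomology. We claim that $\varphi$ is null-homotopic. Write $G_1$ as a filtered colimit of functors $\Hom(M_\alpha,-)$. The complex of morphisms from $G_1$ to $G_2$ is $\lim G_2(M_\alpha)$. It is dual to the filtered colimit of the $G_2(M_\alpha)^\vee$, so its $H^0$ is $\lim H^0G_2(M_\alpha)$. The component of $\varphi$ at $\alpha$ is the image of the tautological class of $H^0G_1(M_\alpha)$, which is zero. This proves the claim.

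By hypothesis the claim applies to the connecting morphisms $\gr_qF\to W_{q-1}F[1]$. Hence the projections $W_qF\to\gr_qF$ have $K$-linear natural sections. These define a morphism $F'\to F$ which is the identity on associated graded complexes. It is an equivalence because the filtration of each $F(M)$ is finite.
\end{proof}

\subsection*{The algebra of tensor isomorphisms}

\begin{nada}\label{monadic}
We shall use the following case of \cite[Proposition 5.29]{MNN}. Let $G:\Dd\to\Vv$ be a colimit-preserving tensor functor between ind-completions of small rigid tensor categories, and let $G_*$ be its right adjoint. If the image of $G$ generates $\Vv$ under colimits, then $G$ induces a tensor equivalence $\Mod_{G_*\one}(\Dd)\simeq\Vv$.
\end{nada}

The next construction is standard (cf.\ \cite{Iw,Ay}). We need its last assertion.

\begin{prop}\label{isom}
Let $\Vv$ be $\Gr$ or $\Fil$, and let $G,G':\Cc\to\Vv$ be $K$-linear tensor functors. There is a commutative algebra $T(G,G')$ in $\Vv$ such that, naturally in a commutative algebra $B$ of $\Vv$, the space of morphisms $T(G,G')\to B$ is the space of equivalences $B\otimes G\simeq B\otimes G'$ of $K$-linear tensor functors $\Cc\to\Mod_B(\Vv)$. The object of $\Vv$ underlying $T(G,G')$ depends only on the $K$-linear functors underlying $G$ and $G'$.
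\end{prop}
\begin{proof}
Extend $G$ and $G'$ to colimit-preserving $\Vv$-linear functors on $\Dd=\Ind(\Cc)\otimes_K\Vv$, and set
$$T(G,G')=G'(G_*\one).$$
This formula proves the last assertion. The extension of $G$ is essentially surjective, so $\Vv\simeq\Mod_{G_*\one}(\Dd)$ by \ref{monadic}. By the universal property of module categories \cite[\S4.8.5]{HA}, a morphism $T(G,G')\to B$ amounts to a colimit-preserving $\Vv$-linear tensor functor $\Phi:\Vv\to\Mod_B(\Vv)$ together with an equivalence $\Phi G\simeq B\otimes G'$. Up to a contractible choice, the only such $\Phi$ is $B\otimes-$.
\end{proof}

The algebra $T_0=T(F_0,F_0)$ corepresents a group-valued functor. Hence $H^*(T_0)$ is a graded-commutative Hopf algebra. Its counit comes from the augmentation $\varepsilon:T_0\to K$ which classifies the identity of $F_0$.

\begin{lem}\label{hopf}
Let $N\in\Gr$, regarded as a $T_0$-module via $\varepsilon$. The forgetful map
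$$H^*\Der_K(T_0,N)\lra H^*\Hom_K(T_0,N)$$
is injective.
\end{lem}
\begin{proof}
Let $H$ be a graded-commutative Hopf algebra over $K$ with augmentation ideal $\mathfrak m$, and let $Q=\mathfrak m/\mathfrak m^2$. We first check that $\Tor^H_*(K,K)$ is the free graded-commutative algebra on $\Tor^H_1(K,K)=Q$. This assertion passes to filtered colimits, and $H$ is the union of its finitely generated Hopf subalgebras. So we may assume that $H$ is finitely generated. We use Cartier's argument. The surjection $\Sym(Q)\to\gr_{\mathfrak m}H$ is a morphism of connected Hopf algebras. It is injective on primitive elements, since in characteristic $0$ these form the subspace $Q$. Hence it is bijective. A homogeneous section of $\mathfrak m\to Q$ therefore gives a morphism of noetherian algebras $\Sym(Q)\to H$ which is an isomorphism on completions, and so on $\Tor_*(K,K)$. For $\Sym(Q)$ the assertion follows from the Koszul complex.

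Now take $H=H^*(T_0)$. Cocycles representing a homogeneous basis of $Q$ define a morphism of augmented algebras $\Sym(Q)\to T_0$. By the previous paragraph it induces an isomorphism on the second pages of the Eilenberg--Moore spectral sequences. These converge, because the bar filtration is increasing, exhaustive and starts at $0$. Thus
$$K\otimes_{\Sym(Q)}K\lra K\otimes_{T_0}K$$
is an equivalence. For an augmented algebra $B$, the algebra $K\otimes_BK$ is the suspension of $B$ among augmented algebras, so that $\Der(K\otimes_BK,N)\simeq\Der(B,N)[-1]$. It follows that
$$\Der(T_0,N)\lra\Der(\Sym(Q),N)=\Hom(Q,N)$$
is an equivalence. This map factors through $\Hom(T_0,N)$, which proves the lemma.
\end{proof}

\subsection*{Degeneration and splittings}

\begin{teo}\label{split}
Let $\Cc$ be a small rigid $K$-linear tensor category and let $F:\Cc\to\Fil$ be a $K$-linear tensor functor. If $F(M)$ is degenerate for all $M$, there is an equivalence of $K$-linear tensor functors $F\simeq(\gr F)[\tau]$ which induces the identity of $\gr F$.
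\end{teo}
\begin{proof}
Let $T=T(F,F')$. The universal property gives $\gr T\simeq T_0$ and $T(F',F')\simeq T_0[\tau]$. By Lemma \ref{linear} and Proposition \ref{isom}, the $K[\tau]$-modules $T$ and $T(F',F')$ are equivalent. Hence $T$ is a free $K[\tau]$-module.

We have to lift $\varepsilon_1:T\to T_0\xrightarrow{\varepsilon}K$ to a morphism of algebras $T\to K[\tau]$. Put $B_n=K[\tau]/\tau^n$, and assume that we have a lift $\varepsilon_n:T\to B_n$. The algebra $B_{n+1}$ is a square-zero extension of $B_n$ by $N=K\tau^n$. It is classified by a $K[\tau]$-linear derivation $\delta:B_n\to N[1]$, whose underlying morphism of modules is the connecting map of $N\to B_{n+1}\to B_n$. The obstruction to lifting $\varepsilon_n$ to $B_{n+1}$ is the class
$$[\delta\varepsilon_n]\in H^1\Der_{K[\tau]}(T,N)=H^1\Der_K(T_0,N).$$
Its image in $H^1\Hom_{K[\tau]}(T,N)=H^1\Hom_K(T_0,N)$ is the obstruction to lifting $\varepsilon_n$ as a morphism of modules. This image vanishes, since $T$ is free and $B_{n+1}\to B_n$ is surjective. By Lemma \ref{hopf} the class itself vanishes.

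We obtain a compatible sequence of morphisms of algebras $\varepsilon_n$. Limits in $\Fil$ are computed weight by weight, so $\lim B_n=K[\tau]$, and the limit of the $\varepsilon_n$ is the required lift.
\end{proof}

\section{Homotopy Theory of Mixed Weil Cohomologies}

Let $k$ be a field. Motives with rational coefficients do not change under purely inseparable extensions, so we may and do assume that $k$ is perfect. A \textit{variety} is a reduced separated $k$-scheme of finite type.

\subsection*{Motives and realizations}
Let $\DM(S)$ be the category of motives over a scheme $S$ with rational coefficients. It is a localization of the stable motivic homotopy category. We refer to \cite{CD2} for its six operations, its continuity in $S$, and its comparison with Voevodsky's construction. From now on $\Cc=\Cc(k)$ is the rigid tensor category of compact objects of $\DM(k)$. A variety $\pi:X\to\Spec k$ defines a commutative algebra $h(X)=\pi_*\one$ in $\Cc$, contravariant in $X$.

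A \textit{mixed Weil cohomology} \cite{CD1} is a presheaf $A$ of dga's over $K$ on smooth affine varieties which satisfies Nisnevich excision and the K\"unneth formula, and for which the point, $\mathbb A^1$ and $\mathbb G_m$ have their usual Betti numbers. Such a presheaf corresponds to a tensor functor $R$ from $\Cc$ to perfect complexes over $K$, with $R(\QQ(1))$ in degree $0$, by the rule
$$A(X)=R(h(X));$$
see \cite{CD1} and \cite[\S1]{Ay}. This rule defines $A(X)$ for all varieties. We write $H(M)=H^*R(M)$ and $H^i(X)=H^i(A(X))$.

\begin{nada}\label{heart}
A motive is \textit{pure} if it is a direct summand of $h(X)(n)[2n]$ for some smooth projective $X$ and some $n\in\ZZ$. The full subcategory $\Hh\subset\Cc$ of pure motives has the category of Chow motives as its homotopy category. By Bondarko \cite{Bo1,Bo2} it is the heart of a bounded weight structure. We use two consequences.
\begin{enumerate}
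\item Every $M\in\Cc$ has a \textit{weight tower}: a finite decreasing filtration with graded pieces $M^a[-a]$, where the $M^a$ are pure. Its connecting maps form a complex $M^\bullet$ of Chow motives.
\item Every additive symmetric monoidal functor from $\Hh$ to a presentably symmetric monoidal stable category extends uniquely to a tensor functor on $\Cc$ (see \cite[Proposition 3.3]{So} and \cite[Lemma 4.2]{Ao}).
\end{enumerate}
A weight tower of $M$ gives the \textit{weight spectral sequence}
$$E_1^{a,b}=H^b(M^a)\Longrightarrow H^{a+b}(M).$$
For the complement of a simple normal crossings divisor in a smooth projective variety, one may take for $E_1$ the Gysin complex of the strata.
\end{nada}

\subsection*{The multiplicative weight filtration}
The canonical filtration of a complex by its truncations is an additive symmetric monoidal functor from complexes over $K$ to $\Fil$. This allows the following definition, by \ref{heart}.(2).

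\begin{defi}
Let $R^W:\Cc\to\Fil$ be the tensor functor which sends a pure motive $M$ to $R(M)$ with its canonical filtration. Put $E_1=\gr R^W$ and $E_2=H^*E_1$. For a variety $X$, put
$$(A(X),W)=R^W(h(X))\quad\text{and}\quad E_1(X)=E_1(h(X)).$$
We say that $A$ is \textit{$E_1$-formal} if $X\mapsto(A(X),W)$ and $X\mapsto E_1(X)[\tau]$ are equivalent as functors from varieties to commutative algebras in $\Fil$.
\end{defi}

By uniqueness of extensions, $|R^W|\simeq R$. If $M$ is pure, then the part of weight $b$ of $E_1(M)$ is $H^b(M)[-b]$. Applying $E_1$ to a weight tower, we see that for any $M$ the part of weight $b$ of $E_1(M)$ is the row $H^b(M^\bullet)[-b]$. Thus $E_2(M)$ is the second page of the weight spectral sequence, and this spectral sequence degenerates at $E_2$ exactly when $R^W(M)$ is degenerate. We then call $M$ \textit{degenerate}. This property is preserved by shifts, Tate twists and direct summands.

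\begin{example}\label{betti}
Let $k=\CC$ and let $A$ be Sullivan's algebra of rational forms. Navarro's mixed Hodge diagrams, in the coherent form of \cite{CH1}, give a functor $X\mapsto(A_\QQ(X),\mathrm{Dec}\,W)$. It satisfies descent, homotopy invariance and the K\"unneth formula in $\Fil$, and so extends to a tensor functor on $\Cc$ (cf.\ \cite{Ro}). On smooth projective varieties its filtration is the canonical one. Hence it is $R^W$. Our $W$ is therefore the d\'ecalage of the filtration used in \cite{CG}, and by \cite[1.3.4]{HII} our $E_1(X)$ is quasi-isomorphic to the dga denoted there by $E_1(A_\QQ(X))$.
\end{example}

\subsection*{From varieties to motives}
Theorem \ref{split} requires degeneration for all motives with coefficients in $K$. The next two lemmas deduce this from degeneration for affine varieties.

\begin{lem}\label{retract}
Every $M\in\Cc$ is a direct summand of $h(Z)(n)[2n]$ for some affine variety $Z$ and some $n\geq0$.
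\end{lem}
\begin{proof}
As a motivic spectrum, $M^\vee$ is the colimit of the $\PP^1$-desuspensions of the suspension spectra of its constituent spaces. Each of these spaces is the colimit of the smooth affine varieties mapping to it. Such a colimit can be indexed by a poset \cite[\S4.2.3]{HTT}, and a poset is the filtered union of its finite subsets. Since $M^\vee$ is compact in $\DM(k)$, we find after dualizing that $M$ is a summand of
$$\Big(\lim_{i\in I}h(X_i)\Big)(n)[2n],$$
where $(X_i)$ is a diagram of smooth affine varieties indexed by a finite poset $I$.

We replace this diagram by a diagram of closed immersions, treating the indices in an order compatible with that of $I$. Suppose that $X'_j\to X_j$ has been constructed for the indices preceding $i$. For a downward closed set $J$ of such indices, let $Z_J$ be the colimit of the $X'_j$, $j\in J$, in affine schemes. Assume inductively that $Z_J$ is a variety, that $Z_{J'}\to Z_J$ is a closed immersion for $J'\subset J$, and that $h(Z_J)=\lim_Jh(X'_j)$. Choose a closed immersion $Z_{<i}\to\mathbb A^m$. Together with $Z_{<i}\to X_i$ it gives a closed immersion of $Z_{<i}$ into $X_i'=X_i\times\mathbb A^m$. If $J$ now contains $i$, then $Z_J$ is obtained by gluing $Z_{J-\{i\}}$ and $X_i'$ along their common closed subvariety $Z_{<i}$. The inductive hypotheses are preserved, the last one by the Mayer--Vietoris property for closed coverings. Finally $h(Z_I)=\lim_Ih(X_i)$ by homotopy invariance.
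\end{proof}

For a subfield $L\subset K$, let $\Cc_L$ be the category of compact objects of $\Mod_L(\DM(k))$. The functors $R$, $R^W$ and $E_1$ extend $L$-linearly to $\Cc_L$. For a morphism $f:N\to N'$ we have
\begin{equation}\label{rank}
\dim H(\Cone f)=\dim H(N)+\dim H(N')-2\rk H(f),
\end{equation}
and likewise for $E_2$. So if $N$ and $N'$ are degenerate, then $\Cone f$ is degenerate if and only if $\rk H(f)\leq\rk E_2(f)$, in which case the two ranks agree.

\begin{lem}\label{scalars}
If all objects of $\Cc$ are degenerate, then so are all objects of $\Cc_K$.
\end{lem}
\begin{proof}
The formation of $\Cc_L$ commutes with filtered unions of subfields. By Zorn's lemma there is a maximal subfield $L\subset K$ such that all objects of $\Cc_L$ are degenerate. It suffices to prove that $L'=L(x)$ has the same property for every $x\in K$. Call an object of $\Cc_{L'}$ \textit{induced} if it comes from $\Cc_L$.

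\textit{Step 1. If $N$ is induced and $\alpha:\one\to N$ satisfies $E_2(\alpha)=0$, then $H(\alpha)=0$.} For $\alpha$ defined over $L$ this follows from \eqref{rank}. In general write $\alpha=\sum\lambda_i\alpha_i$ with $\lambda_i\in L'$ and $\alpha_i$ defined over $L$. Let $v_i\in W_0H^0(N)$ be the class of $\alpha_i$, and let $\bar v_i\in\gr_0H^0(N)$ be its image. A subfamily $v_{i_1},\dots,v_{i_r}$ is linearly independent over $K$ if and only if $H$ does not kill the antisymmetrization of $\alpha_{i_1}\otimes\dots\otimes\alpha_{i_r}$. The same holds for the $\bar v_i$ and $E_2$. This antisymmetrization is defined over $L$. Hence the $K$-span of the $v_i$ maps isomorphically onto that of the $\bar v_i$, and the claim follows.

\textit{Step 2. The cone of a morphism $f$ between induced objects is degenerate.} We regard $H$ and $E_2$ as symmetric monoidal functors to super vector spaces. Let the image of $E_2(f)$ have dimension $(r|s)$, and let $S_\mu$ be the Schur functor of the rectangle with $r+1$ rows and $s+1$ columns. A super vector space of dimension $(r'|s')$ is killed by $S_\mu$ if and only if $r'\leq r$ and $s'\leq s$ \cite[1.9]{CatT}. Thus $E_2(S_\mu f)=0$. By duality and Step 1 we get $H(S_\mu f)=0$. So $S_\mu$ kills the image of $H(f)$, and $\rk H(f)\leq\rk E_2(f)$.

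\textit{Step 3. Every $M\in\Cc_{L'}$ is a summand of such a cone.} The object $P=M\otimes_LL'$ is a filtered colimit of induced objects. The kernel of $L'\otimes_LL'\to L'$ is a direct summand of $L'\otimes_LL'$ if $x$ is algebraic over $L$, and is free of rank one otherwise. Hence the fibre $P'$ of $P\to M$ is a summand of $P$. By compactness the connecting map $M\to P'[1]$ factors through $N_1[1]$ for some induced $N_1$. Form the cofibre sequence $N_1\to M'\to M$. The map $M'\to M$ lifts to $P$, so it factors through an induced object $N_0$. We get a factorization of the identity
$$M=\Cone(N_1\to M')\lra\Cone(N_1\to N_0)\lra M.\qedhere$$
\end{proof}

\subsection*{Formality of degenerate theories}

\begin{teo}\label{criterion}
For a mixed Weil cohomology $A$ over $k$, the following are equivalent.
\begin{enumerate}
\item The weight spectral sequence of every affine variety degenerates at $E_2$.
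\item Every object of $\Cc$ is degenerate.
\item There is an equivalence of tensor functors $R^W\simeq E_1[\tau]$ on $\Cc$ inducing the identity of $E_1$.
\item The theory $A$ is $E_1$-formal.
\end{enumerate}
\end{teo}
\begin{proof}
Lemma \ref{retract} shows that (1) implies (2). If (2) holds, then by Lemma \ref{scalars} we may apply Theorem \ref{split} to $R^W:\Cc_K\to\Fil$, and restriction to $\Cc$ gives (3). Evaluating on the commutative algebras $h(X)$ gives (4). Split filtered complexes are degenerate, so (4) implies (1).
\end{proof}

\section{Weight Theory of Varieties over Arbitrary Fields}

We now verify the conditions of Theorem \ref{criterion} under the following form of the weak Lefschetz theorem.

\begin{defi}
A mixed Weil cohomology satisfies \textit{affine vanishing} if $H^i(U)=0$ for every smooth affine variety $U$ and every $i>\dim U$.
\end{defi}

\begin{lem}\label{closure}
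Assume affine vanishing. There are an extension $K'$ of $K$ and a mixed Weil cohomology $\bar R$ over $\bar k$, with coefficients in $K'$ and satisfying affine vanishing, whose restriction to $\Cc(k)$ is $R\otimes_KK'$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the colimit in $\DM(k)$ of the algebras $h(\Spec k')$, for $k'\subset\bar k$ finite over $k$. By \ref{monadic} and continuity, $\DM(\bar k)\simeq\Mod_\Lambda(\DM(k))$. Each $A(\Spec k')$ is self-dual, lies in degrees $\leq0$ and contains $K$ as a summand. So it is a non-zero algebra in degree $0$, and the same holds for $R(\Lambda)$. Let $K'$ be a residue field of $R(\Lambda)$ and put $\bar R(N)=R(N)\otimes_{R(\Lambda)}K'$. A smooth affine variety $U$ over $\bar k$ descends to some $U'$ over some $k'$, and
$$\bar R(h(U))=A(U')\otimes_{A(\Spec k')}K'$$
lies in degrees $\leq\dim U$.
\end{proof}

A motive $M$ is degenerate for $R$ if and only if $M_{\bar k}$ is degenerate for $\bar R$. Until Theorem \ref{main} we therefore assume that $k$ is algebraically closed and that $A$ satisfies affine vanishing.

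\subsection*{Cells}
Let $S$ be a smooth scheme over a field. For $f:U\to S$ smooth, write $h_S(U)=f_*\one$. Call $U$ \textit{admissible} if $f$ is affine and $f_\sharp\one$ is dualizable. Then $h_S(U)$ is the dual of $f_\sharp\one$, so it is compatible with base change and with products. By the Gysin triangle, the complement of an $S$-smooth hyperplane section in a smooth projective $S$-scheme is admissible.

\begin{defi}
Let $\Pp(S)\subset\DM(S)$ be the closure under extensions and direct summands of the objects $h_S(U)(m)[i]$, where $m\in\ZZ$ and $U$ is admissible of relative dimension at most $i$. A \textit{cell} over $S$ is an object $C$ such that both $C$ and $C^\vee$ belong to $\Pp(S)$.
\end{defi}

Cells are stable under tensor products, duals, Tate twists and base change.

\begin{lem}\label{bounds}
Let $\pi:S\to\Spec k$ be smooth and affine of pure dimension $s$, and let $C$ be a cell over $S$. Then $R(\pi_*C)$ lies in degrees $\leq s$ and $R(\pi_!C)$ lies in degrees $\geq s$. In particular, the realization of a cell over $k$ lies in degree $0$.
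\end{lem}
\begin{proof}
The first bound holds for the generators of $\Pp(S)$ by affine vanishing, hence for all its objects. The second follows because $\pi_!C$ is dual to $\pi_*C^\vee(s)[2s]$.
\end{proof}

\begin{lem}\label{cells}
Let $X\to S$ be smooth and projective of relative dimension $n$. Let $Y$ and $Y'$ be hyperplane sections which are smooth and transversal over $S$. Then
$$C=h_S(X-Y,\,Y'-Y)[n]$$
is a cell. For $S=\Spec k$, the twists of these cells generate $\Cc$ as a thick subcategory.
\end{lem}
\begin{proof}
By definition $C$ is an extension of $h_S(X-Y)[n]$ and $h_S(Y'-Y)[n-1]$, so $C\in\Pp(S)$. The Gysin triangles of $Y\subset X$ and of $Y\cap Y'\subset Y'$ give a triangle
$$h_S(Y,Y\cap Y')(-1)[n-2]\lra h_S(X,Y')[n]\lra C.$$
By Poincar\'e duality $C^\vee$ is therefore an extension of $h_S(X-Y')(n)[n]$ and $h_S(Y-Y')(n)[n-1]$, so $C^\vee\in\Pp(S)$.

The triangle also shows that $h_S(X)$ lies in the thick subcategory generated by $C$ and the twists of $h_S(Y)$, $h_S(Y')$ and $h_S(Y\cap Y')$. Over $k$, suitable $Y$ and $Y'$ exist by Bertini's theorem. Since pure motives generate $\Cc$, the last assertion follows by induction on $n$.
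\end{proof}

\subsection*{Specialization}
Let $\mathbf A=R_*K\in\DM(k)$ be the algebra representing $A$. For a variety $\pi:S\to\Spec k$ put $\Ll(S)=\Mod_{\pi^*\mathbf A}(\DM(S))$. These $K$-linear tensor categories inherit the inverse images, direct images, extensions by zero and localization triangles of $\DM$ (see \cite[\S17.2]{CD2}). By \ref{monadic}, $\Ll(\Spec k)$ is the derived category of $K$. So a point $x\in S(k)$ defines a tensor functor $\omega_x$ from $\Ll(S)$ to complexes. If $M_A\in\Ll(S)$ is the image of a compact object $M$ of $\DM(S)$, then
\begin{equation}\label{sections}
\omega_x(M_A)=R(x^*M)\quad\text{and}\quad\Hom_{\Ll(S)}(\one,M_A)=R(\pi_*M).
\end{equation}
The second identity is the projection formula, which holds because $\mathbf A$ is a filtered colimit of dualizable objects.

For $S$ smooth, let $\Ee(S)\subset\Ll(S)$ be the closure of the images of cells under extensions and direct summands. It is stable under tensor products, duals and base change. By Lemma \ref{bounds}, every $\omega_x$ sends it to finite-dimensional vector spaces in degree $0$.

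\begin{lem}\label{norm}
Let $S$ be a smooth connected affine curve, let $N\in\Ee(S)$ and let $\alpha:\one\to N$ be a morphism. If $\omega_x(\alpha)=0$ for one point $x\in S(k)$, then $\omega_y(\alpha)=0$ for all $y\in S(k)$.
\end{lem}
\begin{proof}
Let $u:S\to\bar S$ be the smooth compactification and let $j:\bar S-\{x\}\to\bar S$ be the inclusion. The morphism $\one\to u_*N$ defined by $\alpha$ vanishes at $x$. By localization it lifts to
$$\bar\alpha:\one\lra\bar N:=j_!j^*u_*N.$$

Let $y\neq x$. Choose a non-zero regular function on the affine curve $\bar S-\{y\}$ vanishing at $x$ and on $\bar S-S$. It defines a finite morphism $\bar S\to\PP^1$ whose fibre over $\infty$ is $\{y\}$. Let $\bar\Gamma\to\PP^1$ be its normal closure, and let $\sigma_1,\dots,\sigma_m:\bar\Gamma\to\bar S$ be all the morphisms over $\PP^1$. For each point $z$ of $\bar\Gamma$, the points $\sigma_i(z)$ run through a whole fibre of $\bar S\to\PP^1$. Let $v:\Gamma\to\bar\Gamma$ be the complement of the fibre over $0$. It is a smooth affine curve, and each $\sigma_i$ maps it into $S-\{x\}$.

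Consider the morphism
$$\beta=\bigotimes_i\sigma_i^*\bar\alpha:\one\lra\bigotimes_i\sigma_i^*\bar N.$$
If $z\notin\Gamma$, then some $\sigma_i(z)$ equals $x$, so the target of $\beta$ vanishes at $z$. This target is thus $v_!N'$, with $N'=\bigotimes(\sigma_i|_\Gamma)^*N\in\Ee(\Gamma)$. For a cell $C$ over $\Gamma$ we have
$$H^0\Hom(\one,v_!C_A)=H^0R(\pi_!C)=0,$$
by \eqref{sections} and Lemma \ref{bounds}. This vanishing extends to $\Ee(\Gamma)$, so $\beta=0$. At a point above $\infty$ the fibre of $\beta$ is $\omega_y(\alpha)^{\otimes m}$. Hence $\omega_y(\alpha)=0$.
\end{proof}

\begin{prop}\label{constant}
Let $S$ be a smooth connected affine variety, and let $M$ belong to the thick subcategory of $\DM(S)$ generated by cells. Then $\dim H(x^*M)$ does not depend on $x\in S(k)$.
\end{prop}
\begin{proof}
Any two points of $S$ lie on an irreducible curve. After normalizing it, we may assume that $S$ is a curve. The object $M\oplus M[1]$ is the cone of an idempotent of an iterated extension of shifted cells. Replacing $M$ by it, we may assume that $M$ has a finite filtration whose graded pieces have the form $C[-a]$ with $C$ a cell.

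For cells $C$ and $C'$, Lemma \ref{bounds} and \eqref{sections} give
$$H^i\Hom_{\Ll(S)}(C'_A,C_A)=0\quad\text{for }i\geq2.$$
Hence every extension $C_A[-a]\to N\to C'_A[-b]$ with $a<b$ splits, and its two terms can be interchanged. After finitely many interchanges, $M_A$ acquires a finite decreasing filtration with graded pieces $N^a[-a]$, where $N^a\in\Ee(S)$. Let $d^a:N^a\to N^{a+1}$ be its connecting maps. Since $\omega_x(N^a)$ lies in degree $0$, the space $H(x^*M)$ is the cohomology of the complex of vector spaces $(\omega_x(N^\bullet),\omega_x(d^\bullet))$.

It remains to see that $\rk\omega_x(d)$ is independent of $x$ for every morphism $d:N\to N'$ of $\Ee(S)$, identities included. This rank is less than $r$ if and only if $\omega_x(\Lambda^rd)=0$. We conclude by Lemma \ref{norm}, applied to $\Lambda^rd:\one\to(\Lambda^rN)^\vee\otimes\Lambda^rN'$.
\end{proof}

\begin{prop}\label{prime}
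Let $k_0$ be the prime field of $k$. If all motives coming from $\Cc(k_0)$ are degenerate, then all objects of $\Cc(k)$ are degenerate.
\end{prop}
\begin{proof}
A motive $N$ over a finite extension $e:\Spec k'\to\Spec k_0$ is a summand of $e^*e_*N$. Hence all motives coming from the algebraic closure $\bar k_0\subset k$ are degenerate.

Let $M\in\Cc(k)$, and choose a weight tower, with complex $(M^\bullet,d^\bullet)$. The field $k$ is a filtered union of smooth $\bar k_0$-algebras. By continuity the tower extends over the spectrum $S_0$ of one of them. Enlarging this algebra, we may assume that the $M^a$ extend to summands of objects $h_{S_0}(X)(n)[2n]$ with $X$ smooth and projective over $S_0$. By Lemma \ref{cells} we may also assume that all terms of the tower lie in the thick subcategory generated by cells over $S_0$.

The variety $S=S_0\otimes_{\bar k_0}k$ is connected. At its tautological $k$-point the tower restricts to the given one. At a point of $S_0(\bar k_0)$ it restricts to a weight tower of a motive $M'$ coming from $\bar k_0$. Apply Proposition \ref{constant} to the extensions of $M$, of the $M^a$ and of the cones of the $d^a$. In view of \eqref{rank}, the numbers $\dim H(M)$, $\dim H(M^a)$ and $\rk H(d^a)$ are the same for the two towers. Therefore
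$$\dim H(M)=\dim H(M')=\dim E_2(M')=\dim E_2(M).\qedhere$$
\end{proof}

\begin{prop}\label{finite}
If $k$ has characteristic $p>0$, then all motives coming from $\Cc(\FF_p)$ are degenerate.
\end{prop}
\begin{proof}
Katz and Messing \cite[Theorem 1]{KM} deduced the following from Deligne's proof of the Weil conjectures. Suppose that a cohomology theory for smooth projective geometrically connected varieties over $\FF_q$, with coefficients of characteristic $0$, satisfies Poincar\'e duality, the weak Lefschetz theorem and the cohomological formula for the zeta function. Then the eigenvalues of Frobenius on $H^i$ are algebraic numbers of absolute value $q^{i/2}$.

This applies to $X\mapsto H^*(X_k)$. Indeed, duality and the trace formula hold for every mixed Weil cohomology \cite{CD1}. The dual form of affine vanishing says that $H^i_c(U)=0$ for $U$ smooth, connected and affine and $i<\dim U$. It gives the weak Lefschetz theorem. By induction on the dimension, starting from the complement of a point in a curve, it also gives $H^0(X_k)=K$ and $H^i(X_k)=0$ for $i<0$. Taking a power of Frobenius, we find for any smooth projective $X$ over $\FF_p$ that the eigenvalues on $H^i(X_k)$ have absolute value $p^{i/2}$.

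Take a weight tower of $M\in\Cc(\FF_p)$. After a twist by $(n)[2n]$ with $n$ large, it lies in Voevodsky's full subcategory of effective motives, and each $M^a$ is a summand of $h(X_a)^\vee$ with $X_a$ smooth and projective. The Frobenius morphisms commute with finite correspondences, so they define an endomorphism of the identity functor of this subcategory, compatible with shifts. This endomorphism acts on the weight spectral sequence, and its eigenvalues on $E_1^{a,b}$ have absolute value $p^{-b/2}$. For $r\geq2$ the differential $d_r$ changes $b$, so it vanishes.
\end{proof}

\subsection*{Formality}
We drop the standing assumptions of this section and state the main result.

\begin{teo}\label{main}
Let $A$ be a mixed Weil cohomology over a field $k$. Assume one of the following.
\begin{enumerate}
\item The weight spectral sequence of every affine variety degenerates at $E_2$.
\item The field $k$ has positive characteristic and $A$ satisfies affine vanishing.
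\item The field $k$ has characteristic $0$, the theory $A$ satisfies affine vanishing, and the weight spectral sequence of every affine variety defined over $\QQ$ degenerates at $E_2$.
\end{enumerate}
Then $A$ is $E_1$-formal over its field of coefficients. In particular, every morphism $f:Y\to X$ of varieties gives a commutative square of algebras in $\Fil$
$$
\xymatrix{
(A(X),W)\ar[d]_{A(f)}\ar[r]^-{\sim}&E_1(X)[\tau]\ar[d]^{E_1(f)}\\
(A(Y),W)\ar[r]^-{\sim}&E_1(Y)[\tau],
}
$$
and these squares are coherently compatible with composition and products. Conversely, $E_1$-formality implies \textup{(1)}.
\end{teo}
\begin{proof}
Case (1) and the converse are contained in Theorem \ref{criterion}. In cases (2) and (3) we check condition (2) of that theorem, for which we may assume that $k$ is algebraically closed by Lemma \ref{closure}. The motives coming from the prime field are degenerate. In case (2) this is Proposition \ref{finite}, and in case (3) it follows from Lemma \ref{retract} over $\QQ$. Proposition \ref{prime} completes the proof.
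\end{proof}

\begin{example}
Singular cohomology of complex varieties satisfies (1) by Deligne \cite{HIII}; see \cite{Hu} for the Hodge realization of arbitrary motives. By Example \ref{betti} we recover the main theorem of \cite{CG}, in the functorial form of \cite{CH1}. The de Rham, $\ell$-adic and rigid theories of \cite[\S3]{CD1} satisfy affine vanishing. In positive characteristic they fall under (2). In characteristic $0$ they fall under (3), by comparison with singular cohomology for varieties defined over $\QQ$.
\end{example}

\begin{rem}
We do not know whether the degeneration hypothesis in (3) can be dropped. By Theorem \ref{criterion}.(3), $E_1$-formality forces the realization map from the motivic cohomology $H^i_{\mathcal M}(X,\QQ(n))$ to vanish for $X$ smooth projective and $i\neq2n$. Over $\QQ$ we have not been able to derive even this from the axioms.
\end{rem}

\section{An Application: Pure and Mixed Weil Cohomologies}

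A classical Weil cohomology consists of vector spaces attached to smooth projective varieties. A mixed one consists of dga's attached to all varieties, and so includes their Massey products and unipotent fundamental groups. We show that under the hypotheses of Theorem \ref{main} the former determines the latter.

\begin{defi}
A \textit{pure Weil cohomology} is an additive symmetric monoidal functor $P$ from Chow motives over $k$ to finite-dimensional graded $K$-vector spaces, with the Koszul sign rule, which sends the Lefschetz motive to degree $2$. The \textit{pure part} of a mixed Weil cohomology is the restriction of $H$ to Chow motives.
\end{defi}

\begin{teo}\label{pure}
Passing to the pure part gives a bijection from equivalence classes of mixed Weil cohomologies whose weight spectral sequences degenerate at $E_2$ to isomorphism classes of pure Weil cohomologies. Every isomorphism between the pure parts of two such theories is induced by an equivalence compatible with the weight filtrations.
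\end{teo}
\begin{proof}
Let $P$ be a pure Weil cohomology. Placing $P^b(M)$ in degree $b$ and weight $b$ defines an additive symmetric monoidal functor $\Hh\to\Gr$. By \ref{heart}.(2) it extends to a tensor functor $G_P:\Cc\to\Gr$, naturally in $P$. Then $R_P=|G_P[\tau]|$ is a mixed Weil cohomology with pure part $P$. On pure motives $G_P[\tau]$ is the canonical filtration of $R_P$. Hence $R_P^W\simeq G_P[\tau]$, and all motives are degenerate for $R_P$.

Conversely, let $R$ have pure part $P$. The graded complexes whose part of weight $b$ lies in degree $b$ form an ordinary category, namely that of graded vector spaces. So $E_1$ and $G_P$ agree on $\Hh$ as symmetric monoidal functors, and therefore on $\Cc$. If the weight spectral sequences of $R$ degenerate, then Theorem \ref{criterion} gives an equivalence $R^W\simeq G_P[\tau]$ inducing the identity of $P$. Both assertions follow.
\end{proof}

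\begin{cor}
Let $k$ have positive characteristic, and let $A$ and $A'$ be mixed Weil cohomologies over $k$ with coefficients in $K$ which satisfy affine vanishing. Every isomorphism between their pure parts extends to an equivalence of filtered dga's
$$(A(X),W)\simeq(A'(X),W),$$
natural in the variety $X$, which may be singular and non-proper.
\end{cor}
\begin{proof}
Combine Theorems \ref{main} and \ref{pure}.
\end{proof}

\end{document}
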